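\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\hd}{\dim_{\mathrm{H}}}
\newcommand{\fd}{\dim_{\mathrm{F}}}
\newcommand{\sd}{\dim_{\mathrm{S}}}
\newcommand{\fs}{\dim^{\theta}_{\mathrm{F}}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{The Fourier spectrum of Kakeya sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

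\begin{document}

\begin{abstract}
Every Kakeya set in $\R^d$ has Fourier dimension at least $2$, and the Kakeya conjecture predicts that its Hausdorff dimension is $d$. The Fourier spectrum joins these two dimensions, and for the product sets which show that $2$ is sharp it equals $2+(d-2)\theta$. We prove that this is not a lower bound for Kakeya sets in any dimension $d\geq3$, and we find the optimal slope up to an error which vanishes as $d\to\infty$. Every Kakeya set has Fourier spectrum at least $2+\big(\frac{d-1}{2}-o(1)\big)\theta$, where the error is never more than $\frac12$, and $\frac{d-1}{2}$ cannot be increased. In particular, there is a Kakeya set in $\R^3$ on which no single measure realises both Oberlin's theorem and the Wang--Zahl theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Kakeya set is a compact subset of $\R^d$ containing a unit segment in every direction, and the Kakeya conjecture asserts that such a set has Hausdorff dimension $d$. In the plane more is true: Oberlin \cite{Obe06} showed that even the Fourier dimension is $2$. Fraser, Harris and Kroon \cite{FHK22} obtained the lower bound $2$ in all dimensions and asked whether the Fourier dimension must be $d$. Fraser \cite{Fra24+} showed that it need not exceed $2$, by taking the product of a planar Kakeya set with a cube. We review this work in Section~\ref{sec:kakeya}.

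The Fourier dimension measures the decay of Fourier transforms in $L^\infty$ and the Hausdorff dimension measures it in $L^2$. This leaves open what happens for the exponents in between, which are described by the Fourier spectrum $\fs$, $\theta\in[0,1]$, of \cite{Fra24}. The spectrum of the product example is the straight line from $2$ to $d$. The natural remaining form of the Fourier analytic Kakeya problem is therefore whether every Kakeya set $K\subseteq\R^d$ satisfies
\begin{equation}\label{eq:interp}
\fs K\geq 2+(d-2)\theta\qquad\text{for all }\theta\in[0,1],
\end{equation}
and, if not, what should replace the slope $d-2$. The inequality \eqref{eq:interp} contains both Oberlin's theorem and the Kakeya conjecture, and it holds for $d=2$. We have not seen it stated as a conjecture, and we know of no earlier example which violates it.

In Theorem~\ref{thm:upper} we show that \eqref{eq:interp} fails for every $d\geq3$. This includes $d=3$, where both endpoints are theorems. The reason is that a measure with large Fourier spectrum has a regular projection onto the vertical axis, so it must give the expected mass to any well distributed family of thin horizontal slabs. We build Kakeya sets which meet such a family in a small set with few frequencies.

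In the other direction, we show in Theorem~\ref{thm:lower} that every Kakeya set carries one measure which has Fourier dimension at least $2$ and Sobolev dimension at least $\frac{d+3}{2}-o(1)$. Together the two theorems show that the best slope $c_d$ in \eqref{eq:interp} satisfies
\[
\frac{d-2}{2}\leq c_d\leq\frac{d-1}{2}\qquad\text{and}\qquad\lim_{d\to\infty}\Big(c_d-\frac{d-1}{2}\Big)=0;
\]
see Corollary~\ref{cor:slope}. We do not determine $c_d$ exactly for any fixed $d\geq3$, nor the least value of $\fs K$ at a given $\theta\in(0,1)$. These problems are discussed in Section~\ref{sec:applications}.

\subsection{Notation}
We put $n=d-1$ and write points of $\R^d$ as $(x,t)\in\R^n\times\R$ and frequencies as $\xi=(\zeta,\tau)$. We call $t$ the \emph{height}. A \emph{line} is a pair $\ell=(a,v)\in\R^n\times[-1,1]^n$. Its \emph{slope} is $v$ and its position at height $t$ is $x_\ell(t)=a+tv$.

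By $A\lesssim B$ we mean $A\leq CB$ with $C$ independent of the scale under consideration, and $A\approx B$ means $A\lesssim B\lesssim A$. We set $\jb{\xi}=1+|\xi|$. The distance from $y\in\R$ to $\Z$ is $\|y\|_\Z$. For a set $X$ we write $\#X$ for its cardinality, $|X|$ for its Lebesgue measure, $|X|_\rho$ for the least number of balls of radius $\rho$ which cover it, and $\M(X)$ for the Borel probability measures with compact support in $X$.

\section{Preliminaries}

\subsection{Dimensions of Kakeya sets}\label{sec:kakeya}

Davies \cite{Dav71} proved the Kakeya conjecture in the plane. In general, the bush argument (see \cite{Bou91}) gives $\hd K\geq\frac{d+1}{2}$ and Wolff's hairbrush argument \cite{Wol95} gives $\hd K\geq\frac{d+2}{2}$. For large $d$ these bounds were improved using additive combinatorics by Bourgain \cite{Bou99} and Katz--Tao \cite{KT02}. Wang and Zahl \cite{WZ25} proved the conjecture for $d=3$, and a proof for $d=4$ appears in the recent preprint \cite{OAI26}.

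Oberlin's measure is obtained by placing length measure, with a cut-off, on one segment in each direction and averaging over the directions. Only the segments nearly orthogonal to $\xi$ contribute to its Fourier transform at $\xi$, which leads to decay of order $|\xi|^{-1}$ \cite{Obe06,FHK22}. Analogues over finite fields and for planar Furstenberg sets are given in \cite{Fra25,FY26}.

Oberlin's measure may have very large energy, for instance if all the segments pass through one point. A lower bound for $\hd K$ provides some other measure with small energy, but says nothing about its pointwise decay. Thus the two kinds of result cannot simply be interpolated.

\subsection{The Fourier spectrum}

Let $\mu\in\M(\R^d)$ and $\widehat\mu(\xi)=\int e^{-2\pi i\xi\cdot z}\,d\mu(z)$. Following \cite{Fra24}, for $\theta\in(0,1]$ we set
\[
\fs\mu=\sup\Big\{s\geq0:\int|\widehat\mu(\xi)|^{2/\theta}|\xi|^{s/\theta-d}\,d\xi<\infty\Big\},
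\]
with $\sup\varnothing=0$. The value at $\theta=1$ is the \emph{Sobolev dimension} $\sd\mu$. The value at $\theta=0$ is defined to be the \emph{Fourier dimension} $\fd\mu$, the supremum of those $s$ for which $|\widehat\mu(\xi)|\lesssim|\xi|^{-s/2}$. By \cite[Theorems 1.1 and 1.3]{Fra24} the function $\theta\mapsto\fs\mu$ is continuous and concave on $[0,1]$. In particular,
\begin{equation}\label{eq:concave}
\fs\mu\geq(1-\theta)\fd\mu+\theta\sd\mu.
\end{equation}
For a compact set $X$ we put $\fs X=\sup_{\mu\in\M(X)}\min\{\fs\mu,d\}$. This is $\fd X$ at $\theta=0$ and $\hd X$ at $\theta=1$.

The results of Section~\ref{sec:kakeya} and \eqref{eq:concave} give
\begin{equation}\label{eq:known}
\fs K\geq\max\{2,\theta\hd K\}
\end{equation}
for every Kakeya set. On the other hand, if $K_0\subseteq\R^2$ is a Kakeya set of area zero, then $K_0\times[0,1]^{d-2}$ is a Kakeya set whose spectrum is $2+(d-2)\theta$, by \cite[Theorem 3.2]{Fra24+}. As far as we know, these were the best available bounds.

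\section{Kakeya sets with small Fourier spectrum}\label{sec:upper}

\begin{thm}\label{thm:upper}
For each $d\geq4$ there is a Kakeya set $K\subseteq\R^d$ such that
\begin{equation}\label{eq:upper4}
\fs K\leq2+(d-2)\theta-\frac{(d-3)\theta(1-\theta)}{2+(d-3)\theta}\qquad\text{for all }\theta\in[0,1].
\end{equation}
Furthermore, there is a Kakeya set $K\subseteq\R^3$ such that
\begin{equation}\label{eq:upper3}
\fs K\leq2+\theta-\frac{\theta(1-3\theta)}{6+3\theta}\qquad\text{for all }\theta\in[0,1/3].
\end{equation}
\end{thm}

Throughout this section we consider pairs $(\theta,s)$ with $\theta\in(0,1)$ and $1+(d-1)\theta<s<2+(d-2)\theta$. For such a pair put
\[
b_*=s-1-(d-1)\theta\in(0,1-\theta),\qquad q=\frac{s-d\theta}{1-\theta}=1+\frac{b_*}{1-\theta}\in(1,2),
\]
and
\[
\|\mu\|=\Big(\int|\widehat\mu(\xi)|^{2/\theta}\jb{\xi}^{s/\theta-d}\,d\xi\Big)^{\theta/2}.
\]
If $\fs\mu>s$, then $\|\mu\|<\infty$. We will use the identity
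\begin{equation}\label{eq:q}
(q-2)(1-\theta)=b_*-(1-\theta).
\end{equation}

\subsection{The mass of thin slabs}

Fix $b\in(0,b_*)$, $\beta\in(1,2)$ and $R\geq1$. For small $w>0$ let
\[
L=\lceil w^{b-1}\rceil,\qquad N=20L.
\]
Divide $[1,2]$ into $L$ equal intervals. Near $[1,2]$, consecutive numbers of the form $N/(j+\beta)$ with $j\in\N$ are less than $5/N$ apart. We may therefore choose one in the middle third of each interval. Let $\T$ be the set of chosen heights. Thus
\begin{equation}\label{eq:heights}
N-\beta u\in u\Z\qquad\text{for all }u\in\T.
\end{equation}

The first step in the next proof is a quantitative form of the case $k=1$ of the projection bound \cite[Proposition 4.2]{FdO24}.

\begin{lma}\label{lma:slabs}
Let $w$ be sufficiently small, and let $\mu$ be a probability measure on $B(0,R)\cap(\R^n\times[1,2])$ with $\|\mu\|\leq R$. Then
\[
\mu\{(x,t):\operatorname{dist}(t,\T)\leq w/2\}\geq w^b/2.
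\]
\end{lma}

\begin{proof}
Let $\nu$ be the projection of $\mu$ onto the $t$-axis. Take a Schwartz function $\varphi$ on $\R^n$ equal to $1$ on $B(0,R)$. Then $\widehat\nu(\tau)=\int\widehat\varphi(-\zeta)\widehat\mu(\zeta,\tau)\,d\zeta$, and H\"older's inequality gives $|\widehat\nu(\tau)|^{2/\theta}\lesssim\int|\widehat\mu(\zeta,\tau)|^{2/\theta}\,d\zeta$. Fix $\gamma\in(b,b_*)$. Since $s>d\theta$, a second use of H\"older's inequality gives
\[
\int|\widehat\nu(\tau)|^2\jb{\tau}^\gamma\,d\tau\lesssim\|\mu\|^2\Big(\int\jb{\tau}^{\frac{\gamma}{1-\theta}-q}\,d\tau\Big)^{1-\theta}\lesssim1.
\]
Hence $\nu$ has a density $f$, and by Plancherel's theorem the quantity
\[
S(J)=\iint_{J\times J}\frac{|f(t)-f(t')|^2}{|t-t'|^{1+\gamma}}\,dt\,dt'
\]
satisfies $S(\R)\lesssim1$.

Write $f_I$ for the mean of $f$ over an interval $I$. If $I\subseteq I'\subseteq J$ and $|I'|\leq2|I|$, then $|f_I-f_{I'}|^2\lesssim|I|^{\gamma-1}S(J)$ by Cauchy--Schwarz. For $u\in\T$ let $I_u$ be the interval of length $w$ centred at $u$, and let $J_u$ be the interval of our partition containing it. Summing along a doubling chain of intervals from $I_u$ to $J_u$, and using $\gamma<1$, we get $|f_{I_u}-f_{J_u}|\lesssim w^{(\gamma-1)/2}S(J_u)^{1/2}$. Therefore
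\[
\Big|\frac1{Lw}\sum_{u\in\T}\nu(I_u)-1\Big|\leq\frac1L\sum_{u\in\T}|f_{I_u}-f_{J_u}|\lesssim L^{-1/2}w^{(\gamma-1)/2}\lesssim w^{(\gamma-b)/2}.
\]
The right-hand side tends to $0$ with $w$, and $Lw\geq w^b$.
\end{proof}

By a trigonometric polynomial we mean a finite sum $\sum c_\zeta e^{2\pi i\zeta\cdot x}$ with frequencies $\zeta\in\R^n$.

\begin{prop}\label{prop:criterion}
Let $w$ and $\mu$ be as in Lemma~\ref{lma:slabs}, and let $M\geq1$. Suppose that for each $t$ within distance $w$ of $\T$ there is a trigonometric polynomial $P_t\geq0$ such that
\begin{enumerate}
\item $P_t(x)$ is bounded and continuous in $(x,t)$, and $P_t(x)\geq1$ when $(x,t)$ is in the support of $\mu$;
\item $P_t$ has $\lesssim M$ frequencies, they are $1$-separated, and its coefficients have modulus $\lesssim1/M$.
\end{enumerate}
Let $\Omega$ be the open $1$-neighbourhood of the set of all frequencies of all the $P_t$, and put $W=\int_\Omega\jb{\zeta}^{1-q}\,d\zeta$. Then
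\[
w^bM\lesssim W^{1-\theta}.
\]
\end{prop}

\begin{proof}
Take a Schwartz function $\chi\geq0$ on $\R^n$ with $\chi\geq1$ on $B(0,R)$ and with $\widehat\chi$ supported in $B(0,1/2)$. Take a continuous $\psi:\R\to[0,1]$ which equals $1$ within distance $w/2$ of $\T$ and vanishes beyond distance $w$. Let $g(x,t)=\psi(t)\chi(x)P_t(x)$. Orthogonality in $x$ gives $\|g\|_2^2\lesssim w^b/M$, and $\widehat g$ vanishes outside $\Omega\times\R$. We apply Lemma~\ref{lma:slabs}, then Plancherel's theorem (to mollifications of $\mu$), and then H\"older's inequality:
\[
w^{2b}\lesssim\Big(\int g\,d\mu\Big)^2\leq\|g\|_2^2\int_{\Omega\times\R}|\widehat\mu|^2\lesssim\frac{w^b}{M}\|\mu\|^2\Big(\int_{\Omega\times\R}\jb{\xi}^{-q}\,d\xi\Big)^{1-\theta}.
\]
Since $q>1$, the last integral is comparable to $W$.
\end{proof}

\subsection{Reduction to a single scale}

For a set $G$ of lines let $K(G)=\{(x_\ell(t),t):\ell\in G,\ t\in[1,2]\}$. We say that $(\theta,s)$ is \emph{excluded} if for all $\eta\in(0,1)$ and $R\geq1$ there is a closed set $G$ of lines with the following properties.
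\begin{enumerate}
\item[(G1)] For every line $(a,v)$ there is a line $(a',v)\in G$ with $|a'-a|\leq\eta$.
\item[(G2)] No $\mu\in\M(K(G)\cap B(0,R))$ satisfies $\|\mu\|\leq R$.
\end{enumerate}
We pass from such families to Kakeya sets by Baire category, in the manner of K\"orner \cite{Kor03}.

\begin{lma}\label{lma:baire}
Given countably many excluded pairs, there is a Kakeya set $K$ such that $\fs\mu\leq s$ for all $\mu\in\M(K)$ and each of these pairs $(\theta,s)$.
\end{lma}

\begin{proof}
The compact sets $\Gamma$ of lines which contain a line of every slope in $[-1,1]^n$ form a complete metric space under the Hausdorff metric. Fix an excluded pair and $R\in\N$, and let $\mathcal U$ consist of those $\Gamma$ for which no $\mu\in\M(K(\Gamma))$ has $\|\mu\|\leq R$.

The complement of $\mathcal U$ is closed, by weak compactness of probability measures and Fatou's lemma. To see that $\mathcal U$ is dense, take any $\Gamma_0$ and $\eta\in(0,1)$, and let $\Gamma_1$ be the closed $\eta$-neighbourhood of $\Gamma_0$. Choose $R'\geq R$ with $K(\Gamma_1)\subseteq B(0,R')$, and let $G$ correspond to $\eta$ and $R'$. Then $G\cap\Gamma_1$ belongs to $\mathcal U$ and is within distance $\eta$ of $\Gamma_0$.

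By Baire's theorem there is a $\Gamma$ such that $\|\mu\|=\infty$ for all $\mu\in\M(K(\Gamma))$ and all our pairs. Let $K$ be the union of $d$ disjoint congruent copies of $K(\Gamma)$, with each coordinate axis serving once as the vertical one. This is a Kakeya set. If $\mu\in\M(K)$, then its restriction to some copy is non-zero and has the form $\varphi\mu$ with $\varphi\in C_c^\infty$. Young's inequality and $\jb{\xi}\leq\jb{\xi-\xi'}\jb{\xi'}$ give $\|\varphi\mu\|\lesssim\|\mu\|$. Hence $\|\mu\|=\infty$.
\end{proof}

\subsection{Dimensions four and higher}

In each coordinate the following family is a version of Wolff's lattice example for the Furstenberg set problem \cite{Wol99}. See also \cite{Tao25} for related examples with boundedly many heights.

\begin{prop}\label{prop:four}
If $d\geq4$ and $b_*>\frac{2(1-\theta)}{2+(d-3)\theta}$, then $(\theta,s)$ is excluded.
\end{prop}

\begin{proof}
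Choose $b\in(0,b_*)$ with
\begin{equation}\label{eq:b4}
b_*+\tfrac12\theta b(d-3)>1-\theta.
\end{equation}
Fix $\eta$ and $R$. Take $\beta=\sqrt2$ and $h=c(w/N)^{1/2}$, where $c>0$ is small in terms of $\eta$ and $d$. Let $G$ be the set of lines $(a,v)$ such that
\[
a=hNl\quad\text{and}\quad|v-h(p-\beta l)|\leq w\qquad\text{for some }p,l\in\Z^n.
\]

We check (G1) one coordinate at a time. Since $hN\to0$ as $w\to0$, the integers $l_i$ with $|hNl_i-a_i|\leq\eta/n$ form a run of length $\approx\eta/(hN)$. As $\beta$ is badly approximable, the corresponding numbers $\beta l_i$ are $O(hN/\eta)$-dense modulo $1$. So we can achieve $|v_i-h(p_i-\beta l_i)|=O(h^2N/\eta)=O(c^2w/\eta)$, with constants depending only on $d$. This gives (G1) when $c$ is small.

If $\ell\in G$, $u\in\T$ and $|t-u|\leq w$, then \eqref{eq:heights} gives
\[
x_\ell(t)=h\big(up+(N-\beta u)l\big)+O(w)\in hu\Z^n+O(w).
\]
Consider the multiple of the Fej\'er kernel
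\begin{equation}\label{eq:fejer}
F_m(y)=\frac2m\sum_{|k|<m}\Big(1-\frac{|k|}m\Big)e^{2\pi iky}.
\end{equation}
It is non-negative, and it is at least $1$ when $\|y\|_\Z\leq1/(4m)$. Suppose that (G2) fails. For a suitable integer $m\approx h/w\approx w^{-b/2}$, Proposition~\ref{prop:criterion} applies with
\[
P_t(x)=\prod_{i=1}^nF_m\Big(\frac{x_i}{hu}\Big),\qquad M=m^n,\qquad w^bM\approx w^{-b(d-3)/2}.
\]
The frequencies are $k/(hu)$ with $k\in\Z^n$ and $|k|\lesssim m$, so
\[
W\lesssim1+L\sum_{0<|k|\lesssim m}(|k|/h)^{1-q}\lesssim1+LMw^{q-1}\lesssim w^bM\cdot w^{q-2}.
\]
The proposition and \eqref{eq:q} give $(w^bM)^\theta\lesssim w^{b_*-(1-\theta)}$. For small $w$ this contradicts \eqref{eq:b4}.
\end{proof}

\subsection{Dimension three}

For $d=3$ the previous construction has $w^bM\approx1$ and gives nothing. We use instead lines close to the linear complex $v_1=a_2$ and to its translates. This is the geometry behind the $SL_2$ example of Katz and Zahl \cite{KZ19}. It allows us to control a line to accuracy $w^2$ across a slab of thickness $w$.

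\begin{prop}\label{prop:three}
If $d=3$, $\theta<1/3$ and $b_*>\frac{6-4\theta}{6+3\theta}$, then $(\theta,s)$ is excluded.
\end{prop}

The hypotheses imply $b_*>2/3$, and they allow us to fix $b\in(2/3,b_*)$ and $\eps>0$ with
\begin{equation}\label{eq:b3}
3\eps<b-\tfrac23\qquad\text{and}\qquad b_*+\tfrac12\theta\big(b-\tfrac23-3\eps\big)>1-\theta.
\end{equation}
Take $\beta=2^{1/3}$ and choose
\[
h_1\approx w^{2/3+\eps}/N,\qquad h_2\approx w^{4/3+\eps}/N,\qquad h_1/h_2\in\N.
\]
Let $\Lambda$ be the lattice of polynomials
\[
g(t)=At^2+Bt(N-\beta t)+C(N-\beta t)^2,\qquad A,B,C\in\Z.
\]
Since $2g(t)-tg'(t)=N\big(Bt+2C(N-\beta t)\big)$, it follows from \eqref{eq:heights} that
\begin{equation}\label{eq:values}
g(u)\in u^2\Z\quad\text{and}\quad2g(u)-ug'(u)\in Nu\Z\qquad\text{for all }g\in\Lambda,\ u\in\T.
\end{equation}
We identify a quadratic polynomial with its coefficients of $t^2$, $t$ and $1$, in that order.

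\begin{lma}\label{lma:boxes}
Fix $\eta\in(0,1)$. For small $w$, the lattice $h_1\Lambda$ meets every translate of $[-w,w]^2\times[-\eta,\eta]$, and $h_2\Lambda$ meets every translate of $[-w^2,w^2]\times[-w,w]^2$.
\end{lma}

\begin{proof}
The coefficients of $g$ are $\big(A-\beta B+\beta^2C,\ N(B-2\beta C),\ N^2C\big)$. So the dual lattice of $\Lambda$ consists of the vectors
\[
\Big(k_1,\ \frac{k_2+\beta k_1}{N},\ \frac{k_3+2\beta k_2+\beta^2k_1}{N^2}\Big),\qquad k\in\Z^3.
\]
By the transference theorem \cite[Chapter XI]{Cas59}, if a lattice in $\R^3$ misses a translate of a symmetric convex body, then its dual has a non-zero point in a fixed dilate of the polar body. Hence, if $h\Lambda$ misses a box with half-sides $r_2,r_1,r_0$, some $k\neq0$ satisfies
\begin{equation}\label{eq:dual}
|k_1|\lesssim\frac h{r_2},\qquad|k_2+\beta k_1|\lesssim\frac{hN}{r_1},\qquad|k_3+2\beta k_2+\beta^2k_1|\lesssim\frac{hN^2}{r_0}.
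\end{equation}
The numbers $1,\beta,\beta^2$ are algebraic and linearly independent over $\mathbb Q$, so Schmidt's theorems \cite{Sch70} give
\begin{align}
\big(\jb{k_1}\jb{k_2}\big)^{1+\eps}\|2\beta k_2+\beta^2k_1\|_\Z&\gtrsim1\qquad\text{if }(k_1,k_2)\neq0,\label{eq:schmidt1}\\
|k_1|^{1+\eps}\|\beta k_1\|_\Z\|\beta^2k_1\|_\Z&\gtrsim1\qquad\text{if }k_1\neq0.\label{eq:schmidt2}
\end{align}

For the first box we have $h_1/w\to\infty$ and $h_1N^2\to0$ as $w\to0$. So \eqref{eq:dual} forces $(k_1,k_2)\neq0$ and $\jb{k_1}\jb{k_2}\lesssim h_1^2N/w^2\lesssim1/w$. The left-hand side of \eqref{eq:schmidt1} is then $\lesssim w^{-\eps}(h_1N)^3w^{-2}\approx w^{2\eps}$, which is impossible.

For the second box we have $h_2N^2/w\to0$, so \eqref{eq:dual} forces $k_1\neq0$. It also gives $|k_1|\lesssim h_2/w^2\lesssim1/w$ and $\|\beta k_1\|_\Z\lesssim h_2N/w$. Subtracting $2\beta(k_2+\beta k_1)$ from the third linear form gives $\|\beta^2k_1\|_\Z\lesssim h_2N^2/w$. The left-hand side of \eqref{eq:schmidt2} is then $\lesssim w^{-\eps}(h_2N)^3w^{-4}\approx w^{2\eps}$, which is again impossible.
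\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Fix $\eta$ and $R$. Write the position of a line $\ell$ as $\big(x(t),y(t)\big)=(a_1+tv_1,a_2+tv_2)$, and put
\[
f_\ell(t)=x(t)+ty(t)=v_2t^2+(v_1+a_2)t+a_1,\qquad c_\ell=v_1-a_2.
\]
Then
\begin{equation}\label{eq:identities}
f_\ell'(t)=2y(t)+c_\ell,\qquad2f_\ell(t)-tf_\ell'(t)=2x(t)-c_\ell t.
\end{equation}
Let $G$ be the closed set of lines $\ell$ such that $|c_\ell-c|\leq2w$ for some $c\in\eta\Z$, and
\[
f_\ell(t)=g_1(t)+g_2(t)+et^2,
\]
where $g_1\in h_1\Lambda$, $g_2\in h_2\Lambda\cap[-2w,2w]^3$ and $|e|\leq w^2$.

Given a line $(a,v)$, choose $c\in\eta\Z$ within $\eta$ of $v_1-a_2$. By Lemma~\ref{lma:boxes} there is $g_1\in h_1\Lambda$ whose coefficients are within $w,w,\eta$ of $v_2,\ 2v_1-c,\ a_1$ respectively. By the same lemma there is $g_2\in h_2\Lambda$, with last two coefficients in $[-w,w]$, such that the leading coefficient of $g_1+g_2$ is within $w^2$ of $v_2$. Define $a'$ by requiring that $v_1+a_2'$ and $a_1'$ be the last two coefficients of $g_1+g_2$. Then $(a',v)\in G$, and $|a'-a|\leq2\eta$ for small $w$. As $\eta$ is arbitrary, this suffices for (G1).

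Now let $\ell\in G$, $u\in\T$ and $|t-u|\leq w$. Let $(x,y)$ be the position of $\ell$ at height $t$, let $c$ be as in the definition of $G$, and set
\[
X=x+(2u-t)y-c(t-u).
\]
By \eqref{eq:identities},
\[
X=f_\ell(t)-f_\ell'(t)(t-u)+O(w^2)=f_\ell(u)+O(w^2).
\]
Using \eqref{eq:values}, \eqref{eq:identities} and $h_1/h_2\in\N$, we obtain the three constraints
\[
X\in h_2u^2\Z+O(w^2),\qquad X\in h_1u^2\Z+O(w),\qquad2x-cu\in h_1Nu\Z+O(w).
\]

Suppose that (G2) fails. Only boundedly many values of $c$ occur among the lines meeting $B(0,R)$. Summing over these, define
\[
P_t(x,y)=\sum_cF_{m_0}\Big(\frac X{h_2u^2}\Big)F_{m_1}\Big(\frac X{h_1u^2}\Big)F_{m_2}\Big(\frac{2x-cu}{h_1Nu}\Big),
\]
with $F_m$ as in \eqref{eq:fejer}. For suitable integers $m_0\approx h_2/w^2$, $m_1\approx h_1/w$ and $m_2\approx h_1N/w$, all of which tend to infinity as $w\to0$, we have $P_t\geq1$ on the slice of $K(G)\cap B(0,R)$ at height $t$. The frequencies of $P_t$ are
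\[
\zeta=\lambda\,(1,2u-t)+\Big(\frac{2k_2}{h_1Nu},0\Big),\qquad\lambda=\frac1{u^2}\Big(\frac{k_0}{h_2}+\frac{k_1}{h_1}\Big),\qquad|k_i|<m_i.
\]
They are $1$-separated, because $m_1/h_1\approx1/w=o(1/h_2)$ and $h_1N\to0$. So Proposition~\ref{prop:criterion} applies with
\[
M=m_0m_1m_2,\qquad w^bM\approx w^{-(b-2/3-3\eps)}.
\]

It remains to estimate $W$. Fix $u$ and $(k_0,k_1,k_2)\neq0$. As $t$ varies, $\zeta$ traces a segment of length $\lesssim|\lambda|w$, on which $|\zeta|\approx|\lambda|+|k_2|/(h_1N)$. If $k_0\neq0$, then $w^{-1}\lesssim|\lambda|\lesssim w^{-2}$, and the contribution to $W$ is $\lesssim w|\lambda|^{2-q}\lesssim w^{2q-3}$. If $k_0=0$, then the segment has length $\lesssim1$ and $|\zeta|\approx w^{-1}(|k_1|/m_1+|k_2|/m_2)$. Since $q<2$, these terms together contribute $\lesssim m_1m_2w^{q-1}\leq Mw^{2q-3}$ for each $u$. Thus
\[
W\lesssim1+LMw^{2q-3}\lesssim w^bM\cdot w^{2(q-2)}.
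\]
Proposition~\ref{prop:criterion} and \eqref{eq:q} give $(w^bM)^{\theta/2}\lesssim w^{b_*-(1-\theta)}$. For small $w$ this contradicts \eqref{eq:b3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The conditions on $b_*$ in Propositions~\ref{prop:four} and \ref{prop:three} say exactly that $s$ exceeds the right-hand side of \eqref{eq:upper4} and \eqref{eq:upper3}, respectively. Apply Lemma~\ref{lma:baire} to all rational pairs $(\theta,s)$ covered by the relevant proposition. Every $\mu\in\M(K)$ then satisfies the required bound at each rational $\theta$ in the interior of the range, and hence at every $\theta$ in the range by continuity.
\end{proof}

\section{Fourier decay and energy on arbitrary Kakeya sets}\label{sec:lower}

We now show that the loss in Theorem~\ref{thm:upper} is essentially the worst possible when $\theta$ is small.

\begin{thm}\label{thm:lower}
There are numbers $\eta_d\in[0,1/2]$, with $\eta_d\to0$ as $d\to\infty$, such that every Kakeya set $K\subseteq\R^d$, $d\geq2$, carries a measure $\mu\in\M(K)$ with
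\[
\fd\mu\geq2\qquad\text{and}\qquad\sd\mu\geq\frac{d+3}2-\eta_d.
\]
\end{thm}

\subsection{Pruning Oberlin's measure}

Let $\delta$ be a negative power of $2$. A \emph{cell} is a half-open dyadic cube of side $\delta$ in $\R^d$. For $t\in\delta\Z\cap[0,1)$ let $Q(\ell,t)$ be the cell containing $(x_\ell(t),t)$.

A \emph{$(\delta,\eps)$-configuration} consists of a set $\LL\subseteq[0,1]^n\times[-1,1]^n$ of at least $\delta^{2\eps-n}$ lines with $\delta$-separated slopes, a number $L\geq1$, and sets $T_\ell\subseteq\delta\Z\cap[0,1)$ for $\ell\in\LL$, such that $L\leq\#T_\ell<2L$ and
\begin{equation}\label{eq:twoends}
\#(T_\ell\cap I)\leq\delta^{\eps^2}L\qquad\text{for every interval $I$ of length }\delta^\eps.
\end{equation}
This is a form of Wolff's two-ends condition \cite{Wol95}. We put $E=\{Q(\ell,t):\ell\in\LL,\ t\in T_\ell\}$. A number $D\in[1,d]$ is \emph{admissible} if there is a constant $C$ such that, for all small $\eps>0$ and all $\delta<\delta_0(\eps)$, every $(\delta,\eps)$-configuration satisfies
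\begin{equation}\label{eq:admissible}
\#E\geq\delta^{C\eps}L^2\delta^{2-D}.
\end{equation}

\begin{prop}\label{prop:prune}
If $D$ is admissible, then every Kakeya set $K\subseteq\R^d$ carries a measure $\mu\in\M(K)$ with $\fd\mu\geq2$ and $\sd\mu\geq D$.
\end{prop}

\begin{proof}
Dilate $K$ by $2\sqrt d$. For every slope in $[-1,1]^n$ it then contains a segment joining two consecutive integer heights. After pigeonholing and translating, the compact set of lines $\ell\in[0,1]^n\times[-1,1]^n$ with $(x_\ell(t),t)\in K$ for all $t\in[0,1]$ has a set of slopes $V$ of positive measure. For $v\in V$ let $\ell_v=(a(v),v)$ be the lexicographically first such line. This choice is Borel. For a Borel set $Y\subseteq V\times[0,1)$ with sections $Y_v$, let $\mu_Y$ be the image of Lebesgue measure on $Y$ under $(v,t)\mapsto(a(v)+tv,t)$.

\smallskip
\textbf{One scale.} Suppose that each $Y_v$ is a union of dyadic intervals of length $\delta$. For a cell $Q$ put
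\[
m(Q)=\big|\{v\in V:Q=Q(\ell_v,t)\text{ for some }t\in Y_v\cap\delta\Z\}\big|,\qquad\E(Y)=\sum_Qm(Q)^2.
\]
Then $\E(Y)\lesssim\delta^{-1}$. Also $\mu_Y(Q)\leq\delta\sum m(Q')$, where the sum is over the cells $Q'$ within distance $O(\delta)$ of $Q$. By Plancherel's theorem, every Borel set $Y'\subseteq Y$ therefore satisfies
\begin{equation}\label{eq:energy}
\int_{|\xi|\leq1/\delta}|\widehat{\mu_{Y'}}(\xi)|^2\,d\xi\lesssim\delta^{-d}\sum_Q\mu_{Y'}(Q)^2\lesssim\delta^{2-d}\E(Y).
\end{equation}

Let $\delta=2^{-k}$ be small in terms of $\eps$, and assume that
\begin{equation}\label{eq:large}
\E(Y)>\delta^{D-2-(C+1)\eps}.
\end{equation}
We show how to reduce $\E(Y)$. The cells with $m(Q)<\delta^{d+1}$ contribute only $O(\delta^d)$. So there is a dyadic number $m$ for which $E=\{Q:m\leq m(Q)<2m\}$ satisfies $m^2\#E\gtrsim\E(Y)/k$. Let $T_v=\{t\in Y_v\cap\delta\Z:Q(\ell_v,t)\in E\}$. Since $\int\#T_v\,dv\geq m\#E$, there is a dyadic $L\geq1$ for which $V'=\{v:L\leq\#T_v<2L\}$ satisfies
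\begin{equation}\label{eq:L}
L|V'|\gtrsim m\#E/k.
\end{equation}

Call $v\in V'$ \emph{spread} if $T_v$ satisfies \eqref{eq:twoends}. If the spread slopes had measure at least $\delta^\eps$, then a maximal $\delta$-separated subset of them would give a $(\delta,\eps)$-configuration with cells in $E$. Then \eqref{eq:admissible} and \eqref{eq:L} would give $m^2\#E\lesssim k^2\delta^{D-2-C\eps}$, contrary to \eqref{eq:large}. So the spread slopes have measure less than $\delta^\eps$.

For spread $v$ we delete all of $Y_v$. For each other $v\in V'$ we delete from $Y_v$ an interval of length at most $2\delta^\eps$, with endpoints in $\delta\Z$, which contains more than $\delta^{\eps^2}L$ points of $T_v$. This can be done measurably, as there are finitely many possibilities for $T_v$. If $m'(Q)$ denotes the new value of $m(Q)$, then $\E(Y)$ falls by at least
\[
\sum_{Q\in E}m(Q)\big(m(Q)-m'(Q)\big)\geq m\,\delta^{\eps^2}L|V'|\gtrsim\delta^{\eps^2}k^{-2}\E(Y).
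\]

Start with $V\times[0,1)$ and repeat this operation while \eqref{eq:large} holds. The process stops within $\delta^{-2\eps^2}$ steps. We obtain a set $Y(\delta,\eps)$ for which \eqref{eq:large} fails. Its sections are empty for a set of $v$ of measure at most $\delta^{\eps-2\eps^2}$, and every other section is $[0,1)$ with at most $\delta^{-2\eps^2}$ intervals of length at most $2\delta^\eps$ removed.

\smallskip
\textbf{All scales.} Choose $\eps_k\to0$ so slowly that $\eps_k\geq k^{-1/2}$ and $Y(2^{-k},\eps_k)$ is defined for all large $k$. Put $r_k=2^{-k\eps_k}\leq2^{-\sqrt k}$. Since $\sum r_k^{1-2\eps_k}<\infty$, the set
\[
Y=\bigcap_{k\geq k_0}Y(2^{-k},\eps_k)
\]
has positive measure when $k_0$ is large. Let $\mu=\mu_Y/|Y|$. By \eqref{eq:energy}, $\int_{|\xi|\leq2^k}|\widehat\mu|^2\leq2^{k(d-D+o(1))}$, and so $\sd\mu\geq D$.

Fix $\eta\in(0,1)$. Each non-empty section $Y_v$ is obtained from $[0,1)$ by removing, for each $k$, at most $r_k^{-2\eps_k}$ intervals of length at most $2r_k$. Hence, for $|\tau|\geq1$ and uniformly in $v$,
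\begin{align*}
|\widehat{1_{Y_v}}(\tau)|\leq\big\|1_{Y_v}-1_{Y_v}(\cdot+\tfrac1{2\tau})\big\|_1
&\lesssim|\tau|^{-1}+\sum_kr_k^{-2\eps_k}\min\{r_k,|\tau|^{-1}\}\\
&\leq|\tau|^{\eta-1}\Big(1+\sum_kr_k^{\eta-2\eps_k}\Big)\lesssim|\tau|^{\eta-1}.
\end{align*}
As in \cite{Obe06}, it follows that
\[
|\widehat\mu(\zeta,\tau)|\lesssim\int_V|\widehat{1_{Y_v}}(\zeta\cdot v+\tau)|\,dv\lesssim\int_{[-1,1]^n}\jb{\zeta\cdot v+\tau}^{\eta-1}\,dv\lesssim\jb{\xi}^{\eta-1}.
\]
The last inequality is immediate if $|\tau|\geq2\sqrt n|\zeta|$. Otherwise it follows by integrating first in the coordinate in which $\zeta$ is largest. Letting $\eta\to0$ gives $\fd\mu\geq2$.
\end{proof}

\subsection{Bushes and hairbrushes}

The arguments in this subsection are those of Bourgain \cite{Bou91}, Wolff \cite{Wol95} and C\'ordoba \cite{Cor77}. We include them because the power of $L$ in \eqref{eq:admissible} matters. Here $C$ denotes a constant depending only on $d$, which may change from line to line. Implicit constants may depend on $\eps$.

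\begin{lma}\label{lma:bush}
If $\delta$ is small in terms of $\eps$, then every $(\delta,\eps)$-configuration satisfies $\#E\gtrsim\delta^{C\eps}L\delta^{-n/2}$.
\end{lma}

\begin{proof}
By \eqref{eq:twoends} there are $\gtrsim L^2\#\LL$ triples $(\ell,t,t')$ with $t,t'\in T_\ell$ and $|t-t'|\geq\delta^\eps$. The cells $Q(\ell,t)$ and $Q(\ell,t')$ determine $t$ and $t'$, and they determine the slope of $\ell$ up to $O(\delta^{1-\eps})$. So the number of triples is $\lesssim\delta^{-n\eps}(\#E)^2$.
\end{proof}

\begin{lma}\label{lma:hair}
The number $D=(d+2)/2$ is admissible.
\end{lma}

\begin{proof}
Put $\gamma=\eps^2/2$. For $Q\in E$, consider the lines $\ell$ with $Q=Q(\ell,t)$ for some $t\in T_\ell$. Choose a dyadic cube $\omega_Q\subseteq\R^n$ of side $r_Q\in[\delta,1]$ to maximise $r_Q^{-\gamma}$ times the number of these lines with slope in $\omega_Q$. We say that those with slope in $\omega_Q$ are \emph{attached} to $Q$. They make up a proportion $\gtrsim\delta^\gamma$ of the lines considered. By maximality there is $c=c(d,\eps)>0$ such that, if $cr_Q\geq\delta$, then no ball of radius $cr_Q$ contains more than half of their slopes.

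By pigeonholing, there are $r$, $M$ and $E'\subseteq E$ such that each $Q\in E'$ has $r_Q=r$ and between $M$ and $2M$ attached lines, and
\begin{equation}\label{eq:pigeon}
M\#E'\gtrsim\delta^\gamma|\log\delta|^{-2}L\,\#\LL.
\end{equation}
It therefore suffices to prove
\begin{equation}\label{eq:ML}
ML\lesssim\delta^{-(n+1)/2-C\eps}.
\end{equation}
If $cr<\delta$, then $M\lesssim1$ and \eqref{eq:ML} follows from $L\leq1/\delta$. So assume $cr\geq\delta$.

For a dyadic cube $\omega$ of side $r$, let $E_\omega=\{Q\in E':\omega_Q=\omega\}$, and let $\LL_\omega$ be the set of lines with slope in $\omega$. By \eqref{eq:pigeon} we can fix $\omega$ with
\[
L':=\frac{M\#E_\omega}{2\#\LL_\omega}\gtrsim\delta^\gamma|\log\delta|^{-2}L.
\]
Counting attachments also gives
\begin{equation}\label{eq:Eomega}
M\#E_\omega\leq2L\,\#\LL_\omega\lesssim L(r/\delta)^n.
\end{equation}
Call $\ell\in\LL_\omega$ \emph{rich} if it is attached to at least $L'$ cells of $E_\omega$. The rich lines account for at least $M\#E_\omega/2$ attachments. So there are at least $M^2\#E_\omega/4$ triples $(Q,\ell,\ell_0)$ in which $\ell$ is rich, both lines are attached to $Q\in E_\omega$, and their slopes are at least $cr$ apart. Fix a line $\ell_0$ which occurs in at least $ML'/2$ triples, and let $\mathcal H$ be the set of lines $\ell$ occurring with it. Each $\ell\in\mathcal H$ shares $\lesssim1/r$ cells with $\ell_0$, so $\#\mathcal H\gtrsim rML'$.

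For $\ell\in\mathcal H$ let $t_\ell$ be the height of a cell shared with $\ell_0$, and let $z_\ell$ be the slope of $\ell$ minus that of $\ell_0$. Then
\[
x_\ell(t)-x_{\ell_0}(t)=(t-t_\ell)z_\ell+O(\delta).
\]
Let $E_\ell$ be the set of cells of $E_\omega$ attached to $\ell$ whose height is at least $\delta^\eps$ from $t_\ell$. By \eqref{eq:twoends}, $\#E_\ell\geq L'-2\delta^{\eps^2}L\geq L'/2$. If $E_\ell$ meets $E_{\ell'}$, then $z_{\ell'}$ lies within $O(\delta^{1-\eps})$ of the line $\R z_\ell$, and $\#(E_\ell\cap E_{\ell'})\lesssim(|z_\ell-z_{\ell'}|+\delta)^{-1}$. The points $z_{\ell'}$ are $\delta$-separated, so $\sum_{\ell'}\#(E_\ell\cap E_{\ell'})\lesssim\delta^{-1-C\eps}$ for each $\ell$. By Cauchy--Schwarz,
\[
\#E_\omega\gtrsim\frac{(L'\#\mathcal H)^2}{\delta^{-1-C\eps}\#\mathcal H}\gtrsim\delta^{1+C\eps}rML^3.
\]
Comparing this with \eqref{eq:Eomega} gives $(ML)^2\lesssim r^{n-1}\delta^{-n-1-C\eps}$, which implies \eqref{eq:ML}.
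\end{proof}

\subsection{A sum-product estimate in high dimensions}

Lemma~\ref{lma:bush} is nearly \eqref{eq:admissible} with $D=(d+3)/2$ when $L$ is small. To treat larger $L$ we use the following theorem of Bourgain \cite[Theorem 7]{Bou10}. For every $\kappa>0$ there are $k\in\N$ and $\eps_0>0$ such that, if $|\tau|$ is large and $\nu\in\M([1/2,1])$ satisfies $\nu(B(x,\rho))\leq\rho^\kappa$ for all $x$ and all $\rho\in[|\tau|^{-1},|\tau|^{-\eps_0}]$, then
\[
\Big|\int e^{2\pi i\tau x_1\cdots x_k}\,d\nu(x_1)\cdots d\nu(x_k)\Big|\leq|\tau|^{-\eps_0}.
\]
We need only a standard consequence.

\begin{lma}\label{lma:ring}
For every $\kappa>0$ there are $k_1,k_2\in\N$ and $c\in(0,1)$ such that the following holds for small $\Delta>0$. Let $\nu\in\M([1,2])$ satisfy $\nu(J)\leq|J|^\kappa$ for all intervals $J$ with $|J|\geq\Delta$. Then every $y\in[-c,c]$ is within $\Delta$ of a number $\pm\pi_1\pm\dots\pm\pi_{k_2}$, where each $\pi_i$ is a product of $k_1$ points of the support of $\nu$.
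\end{lma}

\begin{proof}
We have $\nu(J)\leq|J|^{\kappa/2}$ whenever $|J|\geq\Delta^2$. Apply Bourgain's theorem, with exponent $\kappa/3$, to $\nu$ rescaled by $1/2$. It gives $k_1$ and $\eps_0$ such that the distribution $\lambda$ of a product of $k_1$ independent samples of $\nu$ satisfies $|\widehat\lambda(\tau)|\lesssim\jb{\tau}^{-\eps_0}$ for $|\tau|\leq\Delta^{-3/2}$.

Take an even $k_2\geq3/\eps_0$, and let $\lambda_0$ be the distribution of an alternating sum of $k_2$ independent samples of $\lambda$. Then $\widehat{\lambda_0}=|\widehat\lambda|^{k_2}$. Fix a smooth even $\phi\geq0$ supported in $[-1,1]$ with $\phi(0)=1$, and define $f$ by $\widehat f(\tau)=\widehat{\lambda_0}(\tau)\phi(\Delta^{3/2}\tau)$. Since $0\leq\widehat f\lesssim\jb{\tau}^{-3}$ and $\widehat f\gtrsim1$ near $0$, we have $|f'|\lesssim1$ and $f(0)\gtrsim1$. So $f\gtrsim1$ on some interval $[-c,c]$ depending only on $\kappa$. On the other hand, $f$ is the convolution of $\lambda_0$ with a Schwartz bump at scale $\Delta^{3/2}$, so $|f|\lesssim\Delta$ at points further than $\Delta$ from the support of $\lambda_0$.
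\end{proof}

The passage from slices to sumsets in the next proof follows Bourgain \cite{Bou99}.

\begin{prop}\label{prop:sumproduct}
For every $\sigma\in(0,1)$ there is $n_0(\sigma)$ such that the following holds for $n\geq n_0(\sigma)$. If $\eps\leq\min\{1/n,\sigma/10\}$ and $\delta$ is small enough, then every $(\delta,\eps)$-configuration with $L\geq\delta^{-\sigma}$ satisfies $\#E\geq\delta^{-n/2-2}$.
\end{prop}

\begin{proof}
In this proof $X\lessapprox Y$ means $X\leq\delta^{-C}Y$, where $C$ depends on $\sigma$ but \emph{not} on $n$. Since $\delta$ may be taken small in terms of $n$, this absorbs constants depending on $n$. It also absorbs $\delta^{-n\eps}$. In particular, dilating a set by a factor with modulus in $[\delta^{2\eps},\delta^{-2\eps}]$ changes its covering numbers by a factor $\lessapprox1$.

We use two facts about bounded non-empty subsets of $\R^n$. First, for $\rho\geq\delta$,
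\begin{equation}\label{eq:scales}
|X+Y|_\delta\gtrsim|X|_\rho\,\frac{|Y|_\delta}{|Y|_\rho}.
\end{equation}
This follows by adding a $10\rho$-separated subset of $X$ to the part of $Y$ in its most heavily occupied $\rho$-ball. Second, for fixed $m$,
\begin{equation}\label{eq:PR}
|X+Y_i|_\rho\leq\Theta|X|_\rho\ \text{ for }1\leq i\leq m\quad\Longrightarrow\quad|\pm Y_1\pm\dots\pm Y_m|_\rho\lesssim\Theta^m|X|_\rho.
\end{equation}
This is the Pl\"unnecke--Ruzsa inequality \cite[Chapter 6]{TV06}, applied to $X$ and $\bigcup Y_i$ after rounding to $\rho\Z^n$.

Suppose that $\#E<\delta^{-n/2-2}$. Let $k_1,k_2,c$ be given by Lemma~\ref{lma:ring} for $\kappa=\sigma/4$, and put $k=2k_1k_2+4$.

\smallskip
\textbf{Choosing the heights.} Call a $k$-tuple of heights \emph{rare} if its entries all lie in $T_\ell$ for fewer than $\delta^k\#\LL/2$ lines $\ell$. There are $\delta^{-k}$ tuples, so some $T=T_{\ell_*}$ contains no rare tuple. By \eqref{eq:twoends} we can choose $t_0,t_1\in T$ with $|t_0-t_1|\geq\delta^\eps$, and at least half of the points $t\in T$ are at least $\delta^\eps$ from both. For such $t$ put $u(t)=(t-t_0)/(t_1-t)$. Then $\delta^\eps\leq|u(t)|\leq\delta^{-\eps}$, and every line satisfies
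\begin{equation}\label{eq:slices}
x_\ell(t_0)+u(t)x_\ell(t_1)=\frac{t_1-t_0}{t_1-t}\,x_\ell(t).
\end{equation}
The numbers $u(t)$ are $\delta^{1+\eps}$-separated. So they include a $\delta$-separated set $U$ of at least $\delta^{-\sigma/2}$ points in some unit interval.

Choose a closed interval $I=[u_0,u_0+r]$ with $r\in[\delta,1]$ which maximises $r^{-\kappa}\#(U\cap I)$, and put $\Delta=\delta/r$. Then $\#(U\cap I)\geq\delta^{-\sigma/4}$, so
\begin{equation}\label{eq:Delta}
\Delta\leq2\delta^{\sigma/4}.
\end{equation}
By maximality, the set $Z=r^{-1}\big((U\cap I)-u_0\big)$ contains $0$ and $1$, and the uniform measure on $1+Z$ satisfies the hypothesis of Lemma~\ref{lma:ring}. Apply that lemma to
\[
y_1=c\delta^\eps\qquad\text{and}\qquad y_2=u_0y_1.
\]
Let $Z_0\subseteq Z$ consist of $0$, $1$ and the at most $2k_1k_2$ points $z$ for which $1+z$ is used in the two approximations. Put $U_0=u_0+rZ_0$. The heights $t_0$, $t_1$ and $u^{-1}(U_0)$ number at most $k$. So they all lie in $T_\ell$ for every $\ell$ in some family $\LL_0$ with $\#\LL_0\gtrapprox\delta^{-n}$.

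\smallskip
\textbf{Passing to sumsets.} We find bounded sets $A,B\subseteq\delta\Z^n$ with $\delta^{-n/2}\lessapprox\#A,\#B\lessapprox\delta^{-n/2}$ such that
\begin{align}
|A+uB|_\delta&\lessapprox\delta^{-n/2}\qquad\text{for all }u\in U_0,\label{eq:small}\\
|B-A|_\rho&\gtrapprox\rho^{-n}\qquad\text{for all }\rho\in[\delta,1].\label{eq:big}
\end{align}
Round the pairs $(x_\ell(t_0),x_\ell(t_1))$, $\ell\in\LL_0$, down to $\delta\Z^n\times\delta\Z^n$. They form the edges of a bipartite graph $G\subseteq A_0\times B_0$ with $\#A_0,\#B_0\leq\#E\lessapprox\delta^{-n/2}$. Each edge comes from $\lessapprox1$ lines, so $\#G\gtrapprox\delta^{-n}$, and the density $p=\#G/(\#A_0\#B_0)$ satisfies $p\gtrapprox1$.

Discard the vertices of $A_0$ with degree below $p\#B_0/2$. The lemma on paths of length two \cite[Lemma 6.19]{TV06} gives a set $A'$ of remaining vertices, with $\#A'\gtrapprox\#A_0$, in which all but a proportion $p/32$ of the pairs have $\gtrapprox\#B_0$ common neighbours. Call the exceptional pairs \emph{bad}. Let $A$ consist of the $a\in A'$ which form a bad pair with at most $p\#A'/16$ points, so that $\#A\geq\#A'/2$. Let $B$ consist of the points of $B_0$ with at least $p\#A/4$ neighbours in $A$.

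There are at least $p\#A\#B_0/4\gtrapprox\delta^{-n}$ edges between $A$ and $B$. An edge $(a,b)$ which comes from a line of slope $v$ has $b-a=(t_1-t_0)v+O(\delta)$. As the slopes are $\delta$-separated, \eqref{eq:big} follows.

Now let $a\in A$ and $b\in B$. At least $p\#A'/16$ neighbours $a'\in A$ of $b$ do not form a bad pair with $a$. So there are $\gtrapprox\delta^{-n}$ pairs $(a',b')$ with $(a,b'),(a',b'),(a',b)\in G$, and for each of them
\[
a+ub=(a+ub')-(a'+ub')+(a'+ub).
\]
If $u\in U_0$, then by \eqref{eq:slices} the three brackets lie in a fixed family of $\lessapprox\#E\lessapprox\delta^{-n/2}$ cubes of side $\delta$. Given $a$ and $b$, each triple of cubes arises from $\lessapprox1$ pairs $(a',b')$. Moreover, the triple determines $a+ub$ up to $O(\delta)$. Hence $\delta^{-n}|A+uB|_\delta\lessapprox\delta^{-3n/2}$, which is \eqref{eq:small}.

\smallskip
\textbf{Changing scale.} By \eqref{eq:small} and \eqref{eq:PR} with $X=A$,
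\begin{equation}\label{eq:signed}
|\pm u_1B\pm\dots\pm u_mB|_\delta\lessapprox\delta^{-n/2}\qquad\text{for }m\leq5\text{ and }u_1,\dots,u_m\in U_0.
\end{equation}
Using \eqref{eq:PR} again with $X=u_0B$ gives $|A+u_0B+u_0B|_\delta\lessapprox\delta^{-n/2}$. So, by \eqref{eq:scales},
\begin{equation}\label{eq:AB}
|A+u_0B|_\rho\lessapprox|B|_\rho\qquad\text{for all }\rho\in[\delta,1].
\end{equation}
In particular $|A|_\rho\lessapprox|B|_\rho$, and then \eqref{eq:big} implies $|B|_\rho\gtrapprox\rho^{-n/2}$.

Let $z\in Z_0$. Since $u_0$, $u_0+r$ and $u_0+rz$ belong to $U_0$, the set $u_0B+r(B+zB)$ is contained in a sum of the form \eqref{eq:signed}. The set $r(B+zB)$ has diameter $\lesssim r$. So \eqref{eq:scales} with $\rho=r$ gives $|B|_r|B+zB|_\Delta\lessapprox\delta^{-n/2}$, and therefore
\begin{equation}\label{eq:zoom}
\Delta^{-n/2}\lessapprox|B|_\Delta\leq|B+zB|_\Delta\lessapprox\Delta^{-n/2}\qquad\text{for all }z\in Z_0.
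\end{equation}

\smallskip
\textbf{The contradiction.} Call $y\in\R$ \emph{good} if $|B+yB|_\Delta\lessapprox|B|_\Delta$. The constant in $\lessapprox$ will increase a number of times depending only on $\sigma$. By \eqref{eq:zoom} the points of $Z_0$, including $1$, are good. If $y$ and $y'$ are good, then so are $y\pm y'$, by \eqref{eq:PR} with $X=B$. If also $1\leq y\leq2^{k_1}$, then $yy'$ is good, by \eqref{eq:PR} with $X=yB$, $Y_1=B$ and $Y_2=yy'B$. Finally, a number within $\Delta$ of a good number is good, because $B$ is bounded.

It follows that $y_1$ and $y_2$ are good, and hence $|y_1B+y_2B|_\Delta\lessapprox|B|_\Delta$. Dilating by $1/y_1$ gives $|B+u_0B|_\Delta\lessapprox|B|_\Delta$. We combine this with \eqref{eq:AB}, using \eqref{eq:PR} with $X=u_0B$, and obtain
\[
\Delta^{-n}\lessapprox|B-A|_\Delta\lessapprox|B|_\Delta\lessapprox\Delta^{-n/2}.
\]
By \eqref{eq:Delta} this means $\delta^{-\sigma n/8}\lessapprox1$, which is false when $n$ is large in terms of $\sigma$.
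\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Proposition~\ref{prop:prune} and Lemma~\ref{lma:hair}, the conclusion holds with $\eta_d=1/2$ for every $d$. Now fix $\sigma\in(0,1/2)$ and let $n\geq\max\{n_0(\sigma),2\}$. We claim that $D=(d+3)/2-\sigma$ is admissible, that is,
\[
\#E\geq\delta^{C\eps}L^2\delta^{\sigma-n/2}.
\]
If $L\leq\delta^{-\sigma}$, this follows from Lemma~\ref{lma:bush}. Otherwise it follows from Proposition~\ref{prop:sumproduct}, since $L\leq1/\delta$. So we may take $\eta_d\leq\sigma$ for all large $d$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{The optimal linear bound}

Let $c_d$ be the largest number such that $\fs K\geq2+c_d\theta$ for all Kakeya sets $K\subseteq\R^d$ and all $\theta\in[0,1]$. The inequality \eqref{eq:interp} says that $c_d=d-2$, while \eqref{eq:known} gives only $c_d\geq0$.

\begin{cor}\label{cor:slope}
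For every $d\geq3$,
\[
\frac{d-2}2\leq\frac{d-1}2-\eta_d\leq c_d\leq\frac{d-1}2,
\]
and $c_3\leq5/6$. In particular, $c_d=\frac{d-1}2-o(1)$ as $d\to\infty$, and \eqref{eq:interp} holds for all Kakeya sets in $\R^d$ if and only if $d=2$.
\end{cor}

\begin{proof}
The lower bound follows from Theorem~\ref{thm:lower} and \eqref{eq:concave}. The right-hand sides of \eqref{eq:upper4} and \eqref{eq:upper3} equal $2$ at $\theta=0$, and their derivatives there are $(d-1)/2$ and $5/6$. In both cases the derivative is less than $d-2$. For $d=2$, \eqref{eq:interp} is Oberlin's theorem.
\end{proof}

\begin{ques}
Is $c_d=(d-1)/2$ for all large $d$?
\end{ques}

\subsection{Fourier decay against energy}

Theorem~\ref{thm:upper} limits how far one can go towards the Kakeya conjecture with a measure that keeps Oberlin's decay.

\begin{cor}\label{cor:energy}
For each $d\geq4$ there is a Kakeya set $K\subseteq\R^d$ on which every measure with $\fd\mu\geq2$ has $\sd\mu\leq(d+3)/2$. For $d=3$ the same holds with the bound $17/6$.
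\end{cor}

\begin{proof}
Take $K$ from Theorem~\ref{thm:upper}. If $\fd\mu\geq2$, then \eqref{eq:concave} gives $\sd\mu\leq2+(\fs\mu-2)/\theta$. Now let $\theta\to0$.
\end{proof}

By Theorem~\ref{thm:lower} the bound $(d+3)/2$ is sharp up to $\eta_d$. In $\R^3$ the set in Corollary~\ref{cor:energy} has Fourier dimension $2$, and it has Hausdorff dimension $3$ by \cite{WZ25}. No measure on it attains both values, and by \eqref{eq:upper3} its Fourier spectrum is not concave.

Our lower bound is designed for small $\theta$, and for $\theta$ near $1$ the bound $\theta\hd K$ in \eqref{eq:known} can be better. For $d\geq4$, Theorem~\ref{thm:upper} shows that \eqref{eq:interp} fails at every $\theta\in(0,1)$. For $d=3$ our construction stops at $\theta=1/3$.

\begin{ques}
Does every Kakeya set $K\subseteq\R^3$ satisfy $\fs K\geq2+\theta$ for $\theta\in[1/3,1]$?
\end{ques}

\begin{thebibliography}{FHK22}

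\bibitem[Bou91]{Bou91} J. Bourgain. Besicovitch type maximal operators and applications to Fourier analysis. \emph{Geom. Funct. Anal.} \textbf{1} (1991), 147--187.

\bibitem[Bou99]{Bou99} J. Bourgain. On the dimension of Kakeya sets and related maximal inequalities. \emph{Geom. Funct. Anal.} \textbf{9} (1999), 256--282.

\bibitem[Bou10]{Bou10} J. Bourgain. The discretized sum-product and projection theorems. \emph{J. Anal. Math.} \textbf{112} (2010), 193--236.

\bibitem[Cas59]{Cas59} J. W. S. Cassels. \emph{An Introduction to the Geometry of Numbers}. Springer, 1959.

\bibitem[C\'or77]{Cor77} A. C\'ordoba. The Kakeya maximal function and the spherical summation multipliers. \emph{Amer. J. Math.} \textbf{99} (1977), 1--22.

\bibitem[Dav71]{Dav71} R. O. Davies. Some remarks on the Kakeya problem. \emph{Proc. Cambridge Philos. Soc.} \textbf{69} (1971), 417--421.

\bibitem[Fra24]{Fra24} J. M. Fraser. The Fourier spectrum and sumset type problems. \emph{Math. Ann.} \textbf{390} (2024), 3891--3930.

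\bibitem[Fra24+]{Fra24+} J. M. Fraser. Fourier decay of product measures. arXiv:2405.05878.

\bibitem[Fra25]{Fra25} J. M. Fraser. Fourier analytic properties of Kakeya sets in finite fields. arXiv:2505.09464.

\bibitem[FHK22]{FHK22} J. M. Fraser, T. L. J. Harris and N. G. Kroon. On the Fourier dimension of $(d,k)$-sets and Kakeya sets with restricted directions. \emph{Math. Z.} \textbf{301} (2022), 2497--2508.

\bibitem[FdO24]{FdO24} J. M. Fraser and A. E. de Orellana. A Fourier analytic approach to exceptional set estimates for orthogonal projections. arXiv preprint, 2024.

\bibitem[FY26]{FY26} J. M. Fraser and L. Yang. Fourier analytic variants of the Furstenberg and Kakeya problems. arXiv:2605.21668.

\bibitem[KT02]{KT02} N. H. Katz and T. Tao. New bounds for Kakeya problems. \emph{J. Anal. Math.} \textbf{87} (2002), 231--263.

\bibitem[KZ19]{KZ19} N. H. Katz and J. Zahl. An improved bound on the Hausdorff dimension of Besicovitch sets in $\R^3$. \emph{J. Amer. Math. Soc.} \textbf{32} (2019), 195--259.

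\bibitem[K\"or03]{Kor03} T. W. K\"orner. Besicovitch via Baire. \emph{Studia Math.} \textbf{158} (2003), 65--78.

\bibitem[Obe06]{Obe06} D. M. Oberlin. Restricted Radon transforms and unions of hyperplanes. \emph{Rev. Mat. Iberoam.} \textbf{22} (2006), 977--992.

\bibitem[OAI26]{OAI26} OpenAI. Every four-dimensional Kakeya set has full Hausdorff dimension. Preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[Sch70]{Sch70} W. M. Schmidt. Simultaneous approximation to algebraic numbers by rationals. \emph{Acta Math.} \textbf{125} (1970), 189--201.

\bibitem[Tao25]{Tao25} T. Tao. Sum-difference exponents for boundedly many slopes, and rational complexity. arXiv:2511.15135.

\bibitem[TV06]{TV06} T. Tao and V. Vu. \emph{Additive Combinatorics}. Cambridge University Press, 2006.

\bibitem[WZ25]{WZ25} H. Wang and J. Zahl. Volume estimates for unions of convex sets, and the Kakeya set conjecture in three dimensions. arXiv:2502.17655.

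\bibitem[Wol95]{Wol95} T. Wolff. An improved bound for Kakeya type maximal functions. \emph{Rev. Mat. Iberoam.} \textbf{11} (1995), 651--674.

\bibitem[Wol99]{Wol99} T. Wolff. Recent work connected with the Kakeya problem. In \emph{Prospects in Mathematics}, Amer. Math. Soc., 1999, 129--162.

\end{thebibliography}

\end{document}
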